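\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\p}{\partial}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title[Cauchy two-matrix integrals and the asymmetric C-Toda lattice]{Cauchy two-matrix integrals and the asymmetric C-Toda lattice: a proof by residues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chang, Li, Tsujimoto and Yu showed that a five-field extension of the Toda lattice of CKP type is solved by integrals of the Cauchy two-matrix model with two different measures. We give a short proof which works directly with the integrands. Its only tool is that the residues of a rational function add up to its coefficient of $z^{-1}$ at infinity. No determinant identity, bi-orthogonal polynomial or compatibility condition is used. The bilinear form of the lattice follows as well.
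\end{abstract}

\maketitle

\section{Introduction}

The Cauchy two-matrix model \cite{BGS09} grew out of the inverse spectral problem for Degasperis--Procesi peakons \cite{LS03}. For two non-negative measures $\mu_1,\mu_2$ on $\mathbb{R}_+=(0,\infty)$, its eigenvalue distribution is proportional to
\[
\frac{\Delta_n^2(x)\Delta_n^2(y)}{\prod_{j,k=1}^n(x_j+y_k)}\prod_{j=1}^n d\mu_1(x_j)\,d\mu_2(y_j),\qquad \Delta_n(x)=\prod_{j<k}(x_k-x_j),
\]
and its average characteristic polynomials are the Cauchy bi-orthogonal polynomials \cite{BGS10}. When $\mu_1=\mu_2$, a time deformation makes the partition function a tau function of the C-Toda lattice \cite{CHL18,LL19}. Chang, Li, Tsujimoto and Yu \cite{CLTY} dropped this symmetry and obtained the system
\begin{subequations}\label{lattice}
\begin{align}
\p_tA_n&=A_n(B_n+\hat B_n-B_{n-1}-\hat B_{n-1}),\label{eqA}\\
\p_tB_n&=(B_{n-1}+\hat B_{n-1})\hat C_{n-1}-(B_n+\hat B_n)\hat C_n,\label{eqB}\\
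\p_t\hat B_n&=(B_{n-1}+\hat B_{n-1})C_{n-1}-(B_n+\hat B_n)C_n,\label{eqBh}\\
\p_tC_n&=C_n\Big(C_n-\frac{A_n}{C_{n-1}}-\hat B_n-C_{n+1}+\frac{A_{n+1}}{C_n}+\hat B_{n+1}\Big),\label{eqC}\\
\p_t\hat C_n&=\hat C_n\Big(\hat C_n-\frac{A_n}{\hat C_{n-1}}-B_n-\hat C_{n+1}+\frac{A_{n+1}}{\hat C_n}+B_{n+1}\Big),\label{eqCh}
\end{align}
\end{subequations}
which we call the asymmetric C-Toda lattice. Their main theorem \cite[Theorem 3.5]{CLTY}, restated as Theorem \ref{main} below, solves \eqref{lattice} by five matrix integrals.

Two observations lead to the present proof. The first is that the theorem mentions only integrals, whereas the existing arguments go through moment determinants. The proof in \cite{CLTY} combines a recurrence relation and an evolution equation for the bi-orthogonal polynomials, a derivative formula for determinants from \cite{CHL18}, and a compatibility computation. It then converts the determinants into integrals by Andr\'eief's formula and Cauchy-type determinant evaluations. For equal measures there are also derivations by orthogonality \cite{LL19}, by Gauss--Borel factorisation with a rank one shift condition \cite{LY22} and, for matrix weights, by quasideterminants \cite{LSYZ}. These too work with the moment matrix, so reaching the integrals is a further step. We show that both the moment matrix and the conversion can be omitted.

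The second observation is that the five integrals belong to one family $Z_{n,m}$, with $n$ variables $x$ and $m$ variables $y$. This is the $A_2$ case of the conformal, or ADE, matrix models, whose connection with the multi-component KP hierarchy goes back to Kharchev et al.\ \cite{KMMMP}. Similar integrals occur in Leznov's solutions of multi-wave equations \cite{Lez}. The closest precedent for our method is due to Alfaro and Kostov \cite{AK,Kos}. Their bilinear relations \cite[Eq.\ (4.15)]{Kos} contain the ratio of characteristic polynomials used below, and Kostov notes that they can be proved by carrying out the contour integral. The residue idea is therefore not ours. We give a version of it for finite sums, which keeps the poles of both species and needs no contours or higher times, and we show that three of its special cases yield \eqref{lattice}. No result from these papers is assumed.

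Section \ref{sec2} proves the residue identity. Section \ref{sec3} introduces the time flow and deduces the theorem and the bilinear form. It ends with an independent short derivation of the general two-parameter lattice of \cite{CLTY}. Section \ref{sec4} contains some final comments.

\section{Rectangular Cauchy integrals and a residue identity}\label{sec2}

\subsection{The integrals}
As in \cite{CLTY}, the measures have finite moments $\int x^id\mu_1$, $\int y^jd\mu_2$ and $\iint x^iy^j(x+y)^{-1}d\mu_1d\mu_2$, and they are non-degenerate, that is, their supports are infinite. For $x=(x_1,\dots,x_n)$, $y=(y_1,\dots,y_m)$ and a polynomial $F(x,y)$, put
\[
w(x;y)=\frac{\Delta_n^2(x)\Delta_m^2(y)}{\prod_{j,k}(x_j+y_k)},\qquad
Z_{n,m}[F]=\frac1{n!\,m!}\int_{\mathbb{R}_+^{n+m}}F\,w\,d\mu_1^{\otimes n}d\mu_2^{\otimes m}.
\]
We write $Z_{n,m}=Z_{n,m}[1]>0$, with $Z_{0,0}=1$. An integral with a negative index is zero. The integrals converge: when both lists are increasing, a factor $x_j+y_k$ dominates $x_j-x_k$ if $j>k$, and $y_k-y_j$ if $j<k$, so $w$ is at most a polynomial times $\prod_{j\le\min(n,m)}(x_j+y_j)^{-1}$.

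Set
\[
X=\sum_jx_j,\qquad Y=\sum_ky_k,\qquad f(z)=\prod_j(z-x_j),\qquad g(z)=\prod_k(z+y_k).
\]
By the definition of $w$, appending a variable $s$ to one of the lists gives
\begin{equation}\label{add}
w(x,s;y)=w(x;y)\,\frac{f(s)^2}{g(s)},\qquad w(x;y,s)=(-1)^n\,w(x;y)\,\frac{g(-s)^2}{f(-s)}.
\end{equation}

For a rational function $R(z)$, let $\res R$ be the coefficient of $z^{-1}$ in its expansion at infinity. It equals the sum of the residues of $R$ at its finite poles. If $R=\prod(z-\alpha_i)/\prod(z-\beta_j)$ has degree $d$, then $R=z^d\big(1+(\sum\beta_j-\sum\alpha_i)z^{-1}+\cdots\big)$, so
\begin{equation}\label{res}
\res R=0\ \ (d\le-2),\qquad \res R=1\ \ (d=-1),\qquad \res R=\textstyle\sum\beta_j-\sum\alpha_i\ \ (d=0).
\end{equation}

\subsection{Moving one variable}
Take a second pair of lists $\bar x,\bar y$, of lengths $\bar n,\bar m$, with its own $\bar X,\bar Y,\bar f,\bar g$. Write $\langle F\rangle_{n,m}^{\bar n,\bar m}$ for the result of applying $Z_{n,m}$ to the unbarred and $Z_{\bar n,\bar m}$ to the barred variables of $F$.

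\begin{proposition}\label{key}
Let $n,\bar n\ge0$ and $m\ge\bar m\ge0$, and let $\varphi$ be a polynomial in one variable. Then
\begin{equation}\label{id}
\Big\langle\varphi(X)\,\res\frac{\bar f\,g}{f\,\bar g}\Big\rangle_{n,m}^{\bar n,\bar m}
=\Big\langle\res\Big(\varphi(X+z)\,\frac{f}{\bar f}\Big)\Big\rangle_{n-1,m}^{\bar n+1,\bar m}.
\end{equation}
\end{proposition}

\begin{proof}
Each side has $N=n+\bar n$ variables of type $x$ and $M=m+\bar m$ of type $y$. A \emph{splitting} $S$ of size $(n,m)$ declares $n$ of the former and $m$ of the latter to be unbarred, and the rest to be barred. Its weight is $W_S=w(x;y)\,w(\bar x;\bar y)$. The $\binom Nn\binom Mm$ splittings differ only by a relabelling, so
\[
\langle F\rangle_{n,m}^{\bar n,\bar m}=\frac1{N!\,M!}\int\sum_{S\text{ of size }(n,m)}W_SF_S\;d\mu_1^{\otimes N}d\mu_2^{\otimes M}.
\]
It therefore suffices to prove \eqref{id} with each bracket replaced by its finite sum. These sums are continuous in the variables, which we may thus take to be distinct.

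Now $R=\bar fg/(f\bar g)$ has simple poles at the unbarred $x$'s and at the negatives of the barred $y$'s, and we add up its residues. Each pole singles out a variable $s$. Let $S'$ be the splitting obtained from $S$ by moving $s$ to the other side. In the next two displays, symbols without a subscript refer to the variables other than $s$, and the polynomials are evaluated at the pole.

\emph{Poles $z=s$, where $s$ is an unbarred $x$.} By \eqref{add},
\[
W_S\Res_{z=s}R_S=W\,\frac{f^2}{g}\cdot\frac{\bar fg}{f\bar g}=W\,\frac{\bar f^2}{\bar g}\cdot\frac{f}{\bar f}=W_{S'}\Res_{z=s}\frac{f_{S'}}{\bar f_{S'}}.
\]
Also $X_S=X_{S'}+s$. As $(S,s)$ varies, $(S',s)$ runs exactly once through the splittings of size $(n-1,m)$ and the zeros of $\bar f_{S'}$. Hence these poles give the right side of \eqref{id}.

\emph{Poles $z=-s$, where $s$ is a barred $y$.} By \eqref{add} again,
\[
W_S\Res_{z=-s}R_S=(-1)^{\bar n}W\,\frac{\bar g^2}{\bar f}\cdot\frac{\bar fg}{f\bar g}=(-1)^{\bar n}W\,\frac{g^2}{f}\cdot\frac{\bar g}{g}=(-1)^NW_{S'}\Res_{z=-s}\frac{\bar g_{S'}}{g_{S'}}.
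\]
This time $X_S=X_{S'}$, so these poles give $(-1)^N\sum_{S'}W_{S'}\,\varphi(X_{S'})\res(\bar g_{S'}/g_{S'})$, summed over the splittings of size $(n,m+1)$. Every term vanishes, because $\bar g_{S'}/g_{S'}$ has degree $(\bar m-1)-(m+1)\le-2$.
\end{proof}

\section{Time evolutions and integrable lattices}\label{sec3}

Following \cite{CLTY}, let the measures depend on $t$ through
\begin{equation}\label{flow}
\p_t\,d\mu_1(x;t)=x\,d\mu_1(x;t),\qquad \p_t\,d\mu_2(y;t)=y\,d\mu_2(y;t),
\end{equation}
understood under the integral sign. An example is $e^{tx}d\mu_1(x)$ and $e^{ty}d\mu_2(y)$ on an open interval of convergence. Thus $\p_tZ_{n,m}[F]=Z_{n,m}[(X+Y)F]$. In terms of the averages $X_{n,m}=Z_{n,m}[X]/Z_{n,m}$ and $Y_{n,m}=Z_{n,m}[Y]/Z_{n,m}$,
\begin{equation}\label{dlog}
\p_t\log Z_{n,m}=X_{n,m}+Y_{n,m}.
\end{equation}

\begin{proposition}\label{three}
For all $n,m\ge0$,
\begin{subequations}
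\begin{align}
\p_t\log\frac{Z_{n+1,m+1}}{Z_{n,m}}&=\frac{Z_{n,m+1}Z_{n+1,m}}{Z_{n+1,m+1}Z_{n,m}},\label{a}\\
\p_tX_{n,m}&=\frac{Z_{n-1,m}Z_{n+1,m}}{Z_{n,m}^2},\label{b}\\
X_{n,m}-X_{n,m+1}&=\frac{Z_{n+1,m+1}Z_{n-1,m}}{Z_{n,m}Z_{n,m+1}}.\label{c}
\end{align}
\end{subequations}
So do their mirror images, in which $X$ becomes $Y$ and the two indices exchange roles.
\end{proposition}

\begin{proof}
Make the following three choices in \eqref{id}. The sizes listed are those on its left side, and the two integrands are read off from \eqref{res}.
\[
\begin{array}{c|ccc|cc}
&\varphi(X)&\text{unbarred}&\text{barred}&\text{left integrand}&\text{right integrand}\\ \hline
\eqref{a}&1&(n+1,m+1)&(n,m)&X+Y-\bar X-\bar Y&1\\
\eqref{b}&X&(n,m)&(n,m)&X(X+Y-\bar X-\bar Y)&1\\
\eqref{c}&1&(n+1,m+1)&(n-1,m)&1&\bar X-X
\end{array}
\]
Since inserting $X+Y$ is the same as applying $\p_t$, the three rows are the stated identities with denominators cleared. For $n=0$, where the last row is not available, both sides of \eqref{c} are zero. Exchanging $\mu_1$ and $\mu_2$ gives the mirror images.
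\end{proof}

\subsection{The asymmetric lattice and its matrix integral solution}
The dependent variables of \cite{CLTY} are
\begin{equation}\label{change}
\begin{gathered}
A_n=\frac{\tau_{n+1}\tau_{n-1}}{\tau_n^2},\qquad B_n=\frac{\xi_{n+1}}{\tau_{n+1}}-\frac{\xi_n}{\tau_n},\qquad \hat B_n=\frac{\hat\xi_{n+1}}{\tau_{n+1}}-\frac{\hat\xi_n}{\tau_n},\\
C_n=-\frac{\sigma_{n+1}\tau_n}{\sigma_n\tau_{n+1}},\qquad \hat C_n=-\frac{\hat\sigma_{n+1}\tau_n}{\hat\sigma_n\tau_{n+1}}.
\end{gathered}
\end{equation}
At $n=0$, every term containing an index $-1$ is read as zero.

\begin{theorem}[{\cite[Theorem 3.5]{CLTY}}]\label{main}
Let the measures satisfy \eqref{flow}. Under the transformation \eqref{change}, the matrix integrals
\[
\tau_n=Z_{n,n},\qquad\hat\sigma_n=Z_{n+1,n},\qquad\sigma_n=Z_{n,n+1},\qquad\xi_n=Z_{n,n}[X],\qquad\hat\xi_n=Z_{n,n}[Y]
\]
solve the lattice \eqref{eqA}--\eqref{eqCh} for all $n\ge0$.
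\end{theorem}

\begin{proof}
We have $B_n=X_{n+1,n+1}-X_{n,n}$ and $\hat B_n=Y_{n+1,n+1}-Y_{n,n}$. Hence, by \eqref{dlog} and \eqref{a},
\begin{equation}\label{s1}
B_n+\hat B_n=\p_t\log\frac{\tau_{n+1}}{\tau_n}=\frac{\sigma_n\hat\sigma_n}{\tau_{n+1}\tau_n}.
\end{equation}
The first equality gives \eqref{eqA}. By \eqref{b} and the second equality,
\begin{equation}\label{s2}
\p_tX_{n+1,n+1}=\frac{\sigma_n\hat\sigma_{n+1}}{\tau_{n+1}^2}=-(B_n+\hat B_n)\hat C_n.
\end{equation}
Taking the difference in $n$, with $X_{0,0}=0$, gives \eqref{eqB}.

Next, \eqref{c} at $(n+1,n)$ and its mirror image at $(n,n)$ read
\begin{equation}\label{s3}
X_{n+1,n}-X_{n+1,n+1}=-\hat C_n,\qquad Y_{n+1,n}-Y_{n,n}=-\frac{\tau_{n+1}\hat\sigma_{n-1}}{\tau_n\hat\sigma_n}=\frac{A_n}{\hat C_{n-1}}.
\end{equation}
By \eqref{dlog}, it follows that
\[
\p_t\log\frac{\hat\sigma_n}{\tau_n}=(X_{n+1,n}-X_{n,n})+(Y_{n+1,n}-Y_{n,n})=B_n-\hat C_n+\frac{A_n}{\hat C_{n-1}}.
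\]
Since $-\hat C_n$ is the ratio of $\hat\sigma_{n+1}/\tau_{n+1}$ to $\hat\sigma_n/\tau_n$, taking the difference in $n$ gives \eqref{eqCh}.

Finally, exchanging $\mu_1$ and $\mu_2$ exchanges hatted and unhatted letters. This turns \eqref{eqB} and \eqref{eqCh} into \eqref{eqBh} and \eqref{eqC}.
\end{proof}

The bilinear form, which \cite{CLTY} obtains from seven applications of the Jacobi identity, is contained in the same formulae. We write $D_t\,u\cdot v=v\,\p_tu-u\,\p_tv$.

\begin{proposition}[{\cite[Proposition 3.6]{CLTY}}]
The integrals of Theorem \ref{main} satisfy
\begin{gather*}
D_t\tau_{n+1}\cdot\tau_n=\sigma_n\hat\sigma_n,\qquad D_t\xi_n\cdot\tau_n=\hat\sigma_n\sigma_{n-1},\\
D_t\xi_{n+1}\cdot\tau_n+D_t\tau_{n+1}\cdot\hat\xi_n=\sigma_n\p_t\hat\sigma_n,
\end{gather*}
and the two further equations obtained by exchanging hatted and unhatted letters.
\end{proposition}

\begin{proof}
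The first two equations are \eqref{a} and \eqref{b} with $m=n$. By \eqref{s1}--\eqref{s3} and the mirror image of \eqref{b},
\begin{align*}
D_t\xi_{n+1}\cdot\tau_n&=\sigma_n\hat\sigma_nX_{n+1,n+1}+\tau_{n+1}\tau_n\,\p_tX_{n+1,n+1}=\sigma_n\hat\sigma_nX_{n+1,n},\\
D_t\tau_{n+1}\cdot\hat\xi_n&=\sigma_n\hat\sigma_nY_{n,n}-\tau_{n+1}\tau_n\,\p_tY_{n,n}=\sigma_n\hat\sigma_nY_{n+1,n}.
\end{align*}
Adding these and using \eqref{dlog} gives the third. The other two follow by symmetry.
\end{proof}

\subsection{The two-parameter lattice}
In \cite{CLTY}, the system \eqref{lattice} is the case $k_1=k_2=1$ of a family of compatibility conditions indexed by positive integers $k_1,k_2$. Theorem \ref{main} does not depend on that family, but for completeness we derive it briefly. The recurrence is obtained as in \cite{BGS10,CLTY}. The saving is in the last step, where the explicit formula \eqref{dP} lets us compare coefficients at once.

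Let $P_n$ and $Q_n$ be monic of degree $n$ in $x^{1/k_1}$ and $y^{1/k_2}$ respectively, with
\[
(P_n,Q_m):=\iint\frac{P_nQ_m}{x+y}\,d\mu_1d\mu_2=h_n\delta_{n,m}.
\]
Put $p_n=\int P_nd\mu_1$ and $q_n=\int Q_nd\mu_2$, and set
\[
a_n=-\frac{p_{n+1}}{p_n},\qquad e_n=\frac{\p_t(a_nh_n)}{h_n},\qquad r_n=\frac{e_na_{n-1}}{e_{n-1}},\qquad \Pi_n=P_{n+1}+a_nP_n.
\]
As in \cite{CLTY}, we assume that these quantities are defined.

\begin{proposition}[{\cite[Propositions 2.1, 3.1 and Eq.\ (3.8)]{CLTY}}]
We have
\begin{equation}\label{lax}
x\,\Pi_n=\sum_{\alpha=n-k_2}^{n+k_1+1}\eta_{n,\alpha}P_\alpha,\qquad\p_t\Pi_n=e_nP_n,
\end{equation}
with $\eta_{n,n+k_1+1}=1$. Extend $\eta_{n,\alpha}$ by zero. For fixed $n\ge1$, let $\zeta_\alpha$ be the solution of $\zeta_\alpha+a_\alpha\zeta_{\alpha+1}=c_\alpha:=\eta_{n,\alpha}+r_n\eta_{n-1,\alpha}$ that vanishes for large $\alpha$. Then, for $\alpha\ge0$,
\begin{equation}\label{general}
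e_n\eta_{n-1,\alpha}=\p_t\eta_{n,\alpha}+r_n\p_t\eta_{n-1,\alpha}+\zeta_{\alpha+1}(e_\alpha-\p_ta_\alpha),
\end{equation}
and $\zeta_{n-k_2-1}=0$ if $n>k_2$. The dual statements hold for the $Q_n$.
\end{proposition}

\begin{proof}
Since $\int\Pi_nd\mu_1=0$, we have $(x\Pi_n,Q_m)=-(\Pi_n,yQ_m)$. This vanishes for $m+k_2<n$, which proves the recurrence. Differentiating $(P_n,Q_m)=h_n\delta_{n,m}$ for $m\le n$ gives
\begin{equation}\label{dP}
\p_th_n=p_nq_n,\qquad\p_tP_n=-p_n\sum_{m<n}\frac{q_m}{h_m}P_m.
\end{equation}
Hence $\p_t\Pi_n=e_nP_n$ and $e_n-\p_ta_n=-p_{n+1}q_n/h_n$. In particular,
\begin{equation}\label{comp}
\p_t\Pi_n+r_n\p_t\Pi_{n-1}=e_n\Pi_{n-1}.
\end{equation}
Multiply \eqref{comp} by $x$, substitute \eqref{lax} and \eqref{dP}, and compare the coefficients of $P_\alpha$. Because $p_\alpha\zeta_\alpha=\sum_{\beta\ge\alpha}c_\beta p_\beta$, the result is \eqref{general}.

Differentiating $\int\Pi_nd\mu_1=0$ gives $\int\p_t\Pi_nd\mu_1=-\int x\Pi_nd\mu_1$. Integrating \eqref{comp} therefore yields $\sum_\beta c_\beta p_\beta=0$. As $c_\beta=0$ for $\beta<n-k_2-1$, this says $\zeta_{n-k_2-1}=0$. The dual statements follow by symmetry.
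\end{proof}

Our $r_n$ and $\zeta_\alpha$ are the $f_n$ and $\xi_\alpha$ of \cite{CLTY}. The first two lines of their Eq.\ (3.8) are \eqref{general} for $n-k_2-1\le\alpha\le n+k_1$, and the third is $\zeta_{n-k_2-1}=0$.

\section{Concluding remarks}\label{sec4}

The matrix integral solution of \eqref{lattice} rests on the single identity \eqref{id}, which records what happens when one variable moves between two copies of the Cauchy ensemble. Proposition \ref{three} holds for all $n$ and $m$, so the diagonal $m=n$ matters only for the boundary condition. For any $k\ge0$, replacing $Z_{n,m}$ by $Z_{n,m+k}$ throughout Theorem \ref{main} gives, with the same proof, another solution of \eqref{lattice} on $n\ge1$.

The Bures ensemble and the B-Toda lattice, discussed at the end of \cite{CLTY}, also have a rational integrand. It would be interesting to see whether a sum over splittings can replace the Pfaffian identities there.

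\end{document}
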